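\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\proof{{\sc Proof. }}
\def\Box{\square}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\RP{\mathbb{R}{\rm P}}
\def\CP{\mathbb{C}{\rm P}}
\def\Oc{\mathcal{O}}
\def\Fc{\mathcal{F}}
\def\Mc{\mathcal{M}}
\def\adj{\mathop{\rm adj}}
\def\<{\langle}
\def\>{\rangle}

\title{Conics and Quadratic Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract.} We find all smooth maps between real projective
spaces, of any dimensions, that take straight lines to conics. Near a generic
point, such a map either has its image in one conic or belongs to one of four
explicit families. This is deduced from a theorem valid in every degree: a map
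of rank at least 2 that takes lines to algebraic curves is algebraic. We then
extend Beltrami's theorem from lines to conics. Near a generic point, a
Riemannian surface has coordinates in which all geodesics are conics if and
only if its geodesic flow has three linearly independent quadratic integrals.}

\section{Introduction}

In this paper, a {\em conic} is a plane curve of degree 2 in a projective
space. Pairs of lines and double lines are allowed. A map {\em takes lines to
conics} if the image of every segment is contained in a conic, and similarly
for geodesics. Smooth means $C^\infty$. A property holds {\em near a generic
point} if it holds in a neighborhood of each point of a dense open set. To
prove such a property, we may {\em shrink} the domain, i.e., replace it with
any nonempty open subset.

Two classical theorems concern straight lines. By the M\"obius--von Staudt
theorem, a diffeomorphism taking lines to lines is projective. By Beltrami's
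theorem \cite{Bel}, the geodesics of a surface are straight in some coordinates
exactly when the curvature is constant. We ask what becomes of these two
theorems when the lines in the target are replaced by conics.

The case of circles arose in nomography. Khovanskii \cite{Kh} solved both
problems for circles in the plane, and Izadi \cite{Iz} did so in dimension 3.
Only the three classical geometries appear there. Timorin found that higher
dimensions are richer. He classified the analytic diffeomorphisms taking lines
to circles in dimension 4 \cite{T4}. In any dimension, he related the images of
the lines through one point to Clifford algebras \cite{TCl} and to quadratic
maps between spheres \cite{TQ}.

For conics, the earlier results known to me impose extra conditions. The paper
\cite{TC} describes, under a nondegeneracy assumption, the analytic families of
plane conics through one point that can be straightened. The paper \cite{TP}
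treats maps of the plane for which all the conics belong to a linear system of
dimension 3; see also \cite{PT}. There is also a related problem in mechanics.
Darboux \cite{Dar} and Halphen \cite{Hal} found the force fields whose orbits
are conics for all initial conditions. Geodesics correspond to the orbits of a
single energy, so our hypothesis is much weaker.

We solve the first problem in all dimensions (Theorem \ref{maps}). The maps of
rank at least 2 taking lines to conics are: quadratic rational maps; maps
between two projections of a quadric; inverses of quadratic maps of the plane,
composed with linear projections; and one exceptional family, which assigns to
a binary cubic one of its quadratic factors. The proof starts with a result
for curves of any degree (Theorem \ref{alg}). A map of rank at least 2 that
takes lines to algebraic curves is algebraic, and if the curves have degree at
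most $d$, then it has at most $d^2$ complex branches.

We solve the second problem for surfaces (Theorem \ref{beltrami}). The
geodesics are conics in some coordinates if and only if the geodesic flow has
three linearly independent integrals quadratic in the velocity, the metric
being one of them. These are the quadratically superintegrable metrics, studied
by Koenigs \cite{Ko}. Thus Kepler's first law, allowed in arbitrary
coordinates, characterizes quadratic superintegrability. The reason is a
micro-local fact, true in all dimensions: the coefficients of the {\em dual}
conic depend quadratically on the initial velocity (Theorem \ref{micro}).
We do not classify the metrics in dimensions above 2.

Section 2 gives the four constructions and states the classification of maps.
Curves of arbitrary degree are treated in Section 3, and the classification is
proved in Section 4. Section 5 contains the micro-local theorem. In Section 6
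we state the theorem on metrics and attach an algebraic surface to a system of
quadratic integrals. Section 7 completes the proof.

\section{Four constructions}

Below, $x\in\R^{m+1}$ is the vector of homogeneous coordinates in $\RP^m$.
Each map is considered on an open set where it is defined and smooth.

{\bf Example 1.} Let $f=[Q_0:\dots:Q_n]$, where the $Q_i$ are quadratic forms
in $x$. The image of a line has a quadratic parameterization, so it lies in a
conic. The Hopf maps of \cite{TCl} are of this type.

{\bf Example 2.} Let $f=[L(x,\sqrt{q(x)})]$, where $q$ is a quadratic form and
$L:\R^{m+2}\to\R^{n+1}$ is linear. A line is lifted to a plane section of the
quadric $w^2=q(x)$ and then projected linearly. The maps found in \cite{Kh} are
of this type.

{\bf Example 3.} Let $g$ be a dominant quadratic rational map of $\RP^2$ to
itself, and let $\pi:\R^{m+1}\to\R^3$ be linear. Let $f$ be a solution of
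$g(f(x))=[\pi(x)]$. It takes lines to conics because the preimage of a line
under $g$ is a conic.

{\bf Example 4.} Regard $\R^3$ and $\R^4$ as the spaces of quadratic and cubic
forms in two variables $s,t$. Let $\pi:\R^{m+1}\to\R^4$ be linear, and let
$f(x)\in\RP^2$ be a quadratic factor of the nonzero cubic $\pi(x)$. A quadratic
form $y$ divides a member of the pencil spanned by cubics $c_1,c_2$ if and only
if $\det(c_1,c_2,sy,ty)=0$. This equation defines a conic.

In Examples 3 and 4, the target $\RP^2$ may be embedded in $\RP^n$ as a plane.

\begin{thm}
\label{maps}
Let $f$ be a smooth map from an open subset of $\RP^m$ to $\RP^n$ that takes
lines to conics. Then, near a generic point, either the image of $f$ lies in
one conic, or $f$ is given by one of Examples 1--4.
\end{thm}

The restriction to generic points is needed: maps with image in one conic can
be glued to each other through regions where they are constant.

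\section{Lines and algebraic curves}

Call an analytic map from a connected open subset of $\RP^m$ to $\RP^n$
{\em algebraic} if the Zariski closure $S\subset\CP^m\times\CP^n$ of its graph
has dimension $m$. The variety $S$ is irreducible and defined over $\R$. Pull
back the hyperplane classes of the two factors to classes $H_1,H_2$ on a
resolution $\tilde S$ of $S$, and put
$$d_i=H_1^{m-i}H_2^i\quad(0\le i\le m),\qquad d_i=0\quad (i>m).$$
Then $d_0$ is the number of complex branches of the map, and $d_i>0$ exactly
when $i$ does not exceed its generic rank. The classes $H_1,H_2$ are nef, so the
Khovanskii--Teissier inequalities \cite[\S1.6]{Laz} give
\begin{equation}
\label{KT}
d_{i-1}d_{i+1}\le d_i^2.
\end{equation}
By Bertini's theorems, the preimage $C_\ell\subset\tilde S$ of a generic line
$\ell\subset\CP^m$ is a smooth irreducible curve.

\begin{lemma}
\label{bez}
Let $\phi$ be a smooth function on an interval with $\Psi(t,\phi(t))=0$, where
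$\Psi\ne0$ is a polynomial of degree at most $\delta$. Let $Q$ be a polynomial
of degree at most $k$. If $Q(t,\phi(t))$ has a zero of order greater than
$k\delta$, then it vanishes identically.
\end{lemma}

\proof
On each side of any point, $\phi$ is a convergent Puiseux series. Since $\phi$
is smooth, both series equal its Taylor series. So $\phi$ is analytic, and we
may take $\Psi$ irreducible. By B\'ezout's theorem, $\Psi$ divides $Q$. $\Box$

\begin{thm}
\label{alg}
Let $f$ be a smooth map of rank at least 2 from an open subset of $\RP^m$ to
$\RP^n$. Suppose that the image of every segment lies in an algebraic curve.
Then $f$ is algebraic near a generic point. For a generic line $\ell$, the curve
$C_\ell$ is mapped birationally to a curve of degree $d_1$ in $\CP^n$. Moreover,
$d_0^{k-1}d_k\le d_1^k$, where $k$ is the generic rank of $f$.
\end{thm}

\proof
Choose affine coordinates in the target so that the components
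$f_1,\dots,f_n$ have pairwise independent differentials at a given point.
Write $f_{ij}=(f_i,f_j)$ for a pair of them. Choose affine coordinates
$(t,y)\in\R\times\R^{m-1}$ centered at this point so that
$\partial_tf_{ij}$ and $\partial_{y_1}f_{ij}$ are independent. For small
$a,b\in\R^{m-1}$, consider the immersed plane arcs
$$\gamma_{a,b}(t)=f_{ij}(t,at+b),\qquad |t|<\varepsilon.$$

The set $Z_e$ of those $(a,b)$ for which a nonzero real polynomial of degree at
most $e$ vanishes on $\gamma_{a,b}$ is closed. By Baire's theorem, some $Z_e$ has
interior points. Take the least such $e$, and let $(a,b)$ vary in the nonempty
open set $({\rm int}\,Z_e)\setminus Z_{e-1}$. The polynomial $\Phi=\Phi_{a,b}$ of
degree $e$ vanishing on the arc is squarefree. It is unique up to a factor,
since the greatest common divisor of two such polynomials also vanishes on the
arc. Locally in $(a,b)$, it is determined by its vanishing at finitely many fixed
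values of $t$. Hence we can choose it to depend smoothly on $(a,b)$.

Differentiate the identity $\Phi_{a,b}(\gamma_{a,b}(t))=0$ in $a_1$ and in $b_1$:
$$\partial_{a_1}\Phi+t\,d\Phi(\partial_{y_1}f_{ij})=0,\qquad
\partial_{b_1}\Phi+d\Phi(\partial_{y_1}f_{ij})=0.$$
The vector $\partial_{y_1}f_{ij}$ is transverse to the arc, so
$d\Phi(\partial_{y_1}f_{ij})\ne0$ at nonsingular points of $\Phi=0$. Thus, apart
from isolated values of $t$,
\begin{equation}
\label{inv}
t=\frac{\partial_{a_1}\Phi}{\partial_{b_1}\Phi}\,(\gamma_{a,b}(t)).
\end{equation}
Therefore the graph of $t\mapsto f_i(t,at+b)$ lies in a curve of degree at most
$\delta=e(e+1)$.

We now use Siegel's method of counting coefficients. Fix $b$. For large $N$,
$$\binom{N+m+1}{m+1}>\binom{N\delta+m}{m}.$$
So there is a polynomial $Q(t,y,z)\ne0$ of degree at most $N$ such that
$Q(t,y,f_i(t,y))$ vanishes at $(0,b)$ to order greater than $N\delta$. By Lemma
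\ref{bez}, this function vanishes on all our segments through $(0,b)$, hence on
an open set. Among nonzero polynomials with the latter property, choose one of
least degree in $z$. After shrinking, $\partial_zQ\ne0$ on the graph of $f_i$.
So $f_i$ is analytic and algebraic. Doing this for each $i$, we see that $f$ is
algebraic.

The lift of a real segment of a generic line $\ell$ is Zariski dense in
$C_\ell$. By (\ref{inv}), the coordinate $t$ is a rational function of $f$ on
$C_\ell$. Hence $C_\ell$ is birational to its image, whose degree is then
$C_\ell\cdot H_2=d_1$. This holds for an open set of real lines, and so for a
generic line. Finally, (\ref{KT}) gives $d_k/d_0\le(d_1/d_0)^k$. $\Box$

{\bf Remark.} Conversely, an algebraic map takes lines to curves of degree at
most $d_1$. For $m=n=2$, the number $d_1$ does not change when the source and the
target are interchanged. So if a diffeomorphism of plane domains takes lines to
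curves of degree at most $d$, then near a generic point its inverse does the
same. A different way to obtain algebraic equations, through the rationality of
the map $\ell\mapsto\Phi$, is given in \cite{TP}.

\section{Lines and conics}

{\sc Proof of Theorem \ref{maps}.}
We may assume that $f$ has constant rank. If the rank is at most 1, then locally
the whole image is the image of one segment. Otherwise, by Theorem \ref{alg}, we
may assume that $f$ is algebraic, that $d_1\le2$, and that $C_\ell$ is a rational
curve. By (\ref{KT}),
$$d_0d_2\le d_1^2\le 4,\qquad d_2\ge1.$$
In particular, $d_1=2$ whenever $d_0\ge2$.

{\em Case $d_0=1$.} The map $f$ is rational. Write it by coprime forms. A generic
line misses their common zeros, so their degree is $d_1$. This is Example 1
(linear forms may be multiplied by a common linear factor).

{\em Case $d_0=2$.} The real function field of $S$ is a quadratic extension of
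that of $\RP^m$. It is given by $w^2=q(x)$, where $q$ is a squarefree form of even
degree. Since $C_\ell$ is irreducible and rational, $\deg q=2$. So $f$ comes from
a rational map to $\CP^n$ of the irreducible, hence normal, quadric
$\{w^2=q(x)\}\subset\CP^{m+1}$. This map is regular outside codimension 2, and the
curves $C_\ell$ are plane sections that avoid the bad locus.

The pullback of a generic hyperplane is therefore a divisor of degree $d_1=2$.
It is reduced and irreducible by Bertini's theorems, since the rank is at least
2. An irreducible variety of degree 2 and dimension $m-1$ spans a $\CP^m$, so the
divisor is a hyperplane section. In generic real homogeneous coordinates $y_i$ of
the target, the function $y_i/y_0$ thus has the divisor of a ratio $L_i/L_0$ of
real linear forms in $(x,w)$. By normality, it is a constant multiple of this
ratio. This is Example 2.

{\em Case $d_0\ge3$.} Now $d_2=1$, and $2d_3\le d_2^2$ gives $d_3=0$. So the image
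of $S$ in $\CP^n$ is a surface, and $d_2$ is the product of its degree and the
degree of a generic fiber. Hence the image is a plane $\CP^2$, and the fiber $F_y$
over a generic point $y$ is a linear subspace of codimension 2 in $\CP^m$.

Let $\Lambda_y$ be the line of the dual space formed by the hyperplanes through
$F_y$. The points $y$ for which $F_y$ meets a generic line form a curve of degree
$d_1=2$. So the Pl\"ucker coordinates of $\Lambda_y$ are coprime quadratic forms
in $y$. The number of $y$ for which $\Lambda_y$ lies in a generic hyperplane is
$d_0$. Let $d'$ be the number of $y$ for which $\Lambda_y$ meets a generic subspace
of codimension 3. The Schubert relation $\sigma_1^2=\sigma_{1,1}+\sigma_2$ gives
$$d_0+d'\le4,$$
and equality is possible only if the Pl\"ucker coordinates have no common zero.

If $d'=0$, then the lines $\Lambda_y$ sweep out a surface. They depend on two
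parameters, since $d_0>0$, so the surface is a plane. Let $\pi$ be the linear
projection of $\CP^m$ to $\CP^2$ dual to the inclusion of this plane. Then
$\pi(F_y)$ is a point $g(y)$ depending quadratically on $y$. This is Example 3.

If $d'=1$, then the lines sweep out a $\CP^3$, and after a linear projection we
may assume that $m=3$. There are no common zeros, so the $F_y$ define a rank 2
subbundle $\Fc\subset\Oc^4$ on the whole $\CP^2$. Its dual is globally generated,
with $c_1(\Fc^*)=2$ and $c_2(\Fc^*)=d'=1$. A generic section vanishes at a single
point $o$ and gives an exact sequence
$$0\to\Oc\to\Fc^*\to \mathcal I_o(2)\to0.$$
Hence $\Fc^*(-1)$ has a nonzero section and $\Fc^*(-2)$ has none. This section of
$\Fc^*(-1)$ does not vanish on a curve. As $c_2(\Fc^*(-1))=0$, it has no zeros at
all. So $\Fc^*(-1)$ is an extension of $\Oc$ by $\Oc$, and $\Fc=\Oc(-1)^2$.

The inclusion $\Fc\subset\Oc^4$ is now a bilinear map
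$\C^2\times\C^3\to\C^4$ without zero divisors. Like all the preceding
constructions, it is defined over $\R$. In other words, it is a real pencil of
$4\times3$ matrices whose nonzero complex members all have rank 3. By
Kronecker's normal form \cite[Ch.~XII]{Gan}, such a pencil is unique up to real
changes of bases. So our map is the multiplication of linear and quadratic
binary forms, and $F_y$ consists of the cubics divisible by $y$. This is
Example 4. $\Box$

\section{Micro-local theorem}

Let $V$ be a real vector space. Products of vectors are taken in $S^2V$. The
{\em dual form} of a smooth conic in $\P(V)$ is the quadratic form on $V^*$ that
vanishes on its tangent hyperplanes. It is an element of $S^2V$, defined up to a
factor, and it determines the conic. For the conic $[Y_0+sY_1+s^2Y_2]$, it is the
discriminant $Y_1^2-4Y_0Y_2$.

Consider a smooth germ $X:(\R^m,0)\to V\setminus0$. Put
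$$X_k(v)=\frac{d^k}{dt^k}X(tv)\Big|_{t=0},\qquad W=X_0\wedge X_1\wedge X_2.$$
Thus $X_k$ is a $V$-valued form of degree $k$ in $v$.

\begin{thm}
\label{micro}
Suppose that the germ $[X]$ has rank at least 2 at $0$, takes lines through $0$
to conics, and has $W\not\equiv0$. Then there are a linear form $\alpha$ and a
quadratic form $\beta$ on $\R^m$ with the following property. If $W(v)\ne0$, then
the image of the line spanned by $v$ lies in a smooth conic with dual form
\begin{equation}
\label{P}
P(v)=X_1^2-2X_0X_2+\alpha X_0X_1+\beta X_0^2.
\end{equation}
\end{thm}

For $m=2$ and $\dim V=3$, this is close to the description of rectifiable
pencils in \cite{TC}.

\proof
If $W(v)\ne0$, then the curve $[X(tv)]$ has nonzero curvature at $t=0$. So its
conic is smooth and lies in the plane $\<X_0,X_1,X_2\>$. Take any $Z$ with
$X_2-2Z\in\<X_0,X_1\>$, and write
$$X(tv)=\mu\,(X_0+xX_1+uZ),$$
where $\mu=1+O(t)$, $x=t+O(t^2)$ and $u=t^2+O(t^3)$. The conic has an equation
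\begin{equation}
\label{u}
u=x^2+bxu+cu^2,
\end{equation}
and its dual form is
\begin{equation}
\label{dual}
X_1^2-4X_0Z+2bX_0X_1+(b^2-4c)X_0^2.
\end{equation}
This has the shape (\ref{P}), with uniquely determined numbers $\alpha(v)$ and
$\beta(v)$.

First take $Z=X_2/2$. The numbers $b,c$ can be read from the coefficients of
$x^3$ and $x^4$ in the series $u(x)$. So $\alpha$ and $\beta$ are rational
functions of $v$, homogeneous of degrees 1 and 2. Equation (\ref{u}) is an
identity of formal series over the field $K=\C(v)$. It describes a conic over
$K$, and therefore (\ref{u}) and (\ref{dual}) remain valid, with new $b,c\in K$,
for any choice of $Z$ over $K$.

It remains to show that $\alpha$ and $\beta$ have no poles. Let $h\in\C[v]$ be
irreducible, and let $\Oc_h\subset K$ be the ring of functions with no pole along
$h=0$. The linear map $v\mapsto X_0\wedge X_1(v)$ has rank at least 2, so it is
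not divisible by $h$. Hence $X_0,X_1$ are part of a basis of $V\otimes\Oc_h$. Let
$2Z$ be the component of $X_2$ in the span of the other basis vectors. Then the
series $\mu$, $x$ and $uZ$ have coefficients without poles. Since $Z\ne0$, the
coefficients of $u(x)$ have poles of bounded order.

Suppose that $b$ or $c$ has a pole. Adjoin $\sqrt h$ to $K$, and choose a
positive power $\tau$ of $\sqrt h$ such that $\tau b$ and $\tau^2c$ have no poles
and their values $b_0,c_0$ on $h=0$ are not both zero. The series
$\tau^{-2}u(\tau x)$ solves (\ref{u}) with coefficients $\tau b,\tau^2c$. So it has
no poles, and its value $u_0$ on $h=0$ satisfies
$$u_0=x^2+b_0xu_0+c_0u_0^2.$$
The poles of $u$ have bounded order, so $u_0$ is a polynomial. Its degree is at
least 2. Comparing degrees gives $c_0=0$ and then $b_0=0$, a contradiction. Thus
$b,c\in\Oc_h$, and $\alpha,\beta\in\Oc_h$ by (\ref{dual}). $\Box$

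Now let $M$ be a manifold with an affine connection, and let $D$ denote
differentiation of functions on $TM$ along the geodesic flow. For a map
$X:M\to V\setminus0$, put $X_k=D^kX$ and $W=X_0\wedge X_1\wedge X_2$.

\begin{cor}
\label{rel}
Suppose that $[X]$ has rank at least 2 and takes geodesics to conics, and that
$W$ does not vanish identically on any tangent space. Then (\ref{P}) defines a
smooth $S^2V$-valued quadratic form $P$ on $TM$ and a smooth 1-form $\alpha$, and
$$DP=\alpha P.$$
\end{cor}

\proof
Apply Theorem \ref{micro} to $X\circ\exp_p$ for each $p$. The functions
$\alpha,\beta$ are smooth where $W\ne0$ and polynomial on each tangent space. By
interpolation, they are smooth everywhere. The conic is constant along a
geodesic, so $DP=\lambda P$ where $W\ne0$. Modulo multiples of $X_0$, we have
$P\equiv X_1^2$ and $DP\equiv\alpha X_1^2$. Hence $\lambda=\alpha$. $\Box$

{\bf Example.} Take an orbit of Kepler's equation $\ddot x=-x/|x|^3$ in the
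plane, with energy $\mathcal E$, angular momentum $L$ and Laplace vector $A$. The
line $(\xi,x)=\xi_0$ touches it if and only if
$$L^2|\xi|^2-2\xi_0(A,\xi)+2\mathcal E\xi_0^2=0.$$
The coefficients of the dual form are the classical quadratic integrals.

\section{Connection with the metrics of Koenigs}

From now on, $M$ is a smooth Riemannian surface. A form $F$ of degree $k$ on $TM$
is a {\em relative integral with cofactor} $\theta$ if $DF=\theta F$, where
$\theta$ is a 1-form. It is an {\em integral} if $\theta=0$.

\begin{thm}
\label{beltrami}
The following properties of a Riemannian surface are equivalent.
\begin{itemize}
\item[\rm(a)] Near a generic point, there are coordinates in which all geodesics
are conics.
\item[\rm(b)] Near a generic point, there are three linearly independent
quadratic integrals.
\end{itemize}
\end{thm}

In (a), we could equally ask for an immersion into $\RP^n$ taking geodesics to
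conics, since it can be projected to a plane. The required coordinates need not
be conformal. For instance, the geodesics of $(1-4x^2-y^2)(dx^2+dy^2)$ are
Lissajous figures, and they become conics in the coordinates $(x,y^2)$.

The lemmas of this section serve for both implications. We assume that $M$ is an
oriented geodesically convex disk, and we write $[v,w]$ for its area form. Recall
that a metric of constant curvature has straight geodesics in suitable
coordinates, and has six independent quadratic integrals. So it satisfies both
(a) and (b). The following bound is standard; compare \cite{KM}.

\begin{lemma}
\label{dim}
Relative integrals of degree $k$ with a given cofactor form a space of dimension
at most $(k+1)(k+2)/2$. If one of them vanishes over an open set, then it is
zero.
\end{lemma}

\proof
The zero set of a relative integral $F$ is invariant under the flow. This gives
the second claim. Take points $p_0,\dots,p_k$, no three on a geodesic, and require
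$F$ to vanish on their tangent planes, one after another. At $p_i$ it already
vanishes in $i$ directions, so we impose at most $k+1-i$ new linear conditions.
At a generic point, $F$ then vanishes in $k+1$ directions. Hence $F=0$. $\Box$

Let $P$ be a quadratic relative integral with cofactor $\alpha$ and with values
in a vector space $E$. Write $\partial_wP$ for its derivative in $v$ in the
direction $w$, and $\nabla_wP$ for its covariant derivative. The expression
$P\wedge\partial_{w'}P\wedge\nabla_wP$ is bilinear in $w',w$ and vanishes when
$w'=v$ or $w=v$. Therefore
\begin{equation}
\label{J}
P\wedge\partial_{w'}P\wedge\nabla_wP=[v,w']\,[v,w]\,J(v),
\end{equation}
where $J$ is a cubic form on $TM$ with values in $\Lambda^3E$. Where $P\ne0$, the
map $[P]$ to $\P(E)$ is constant along geodesics, and it has rank 2 exactly where
$J\ne0$.

\begin{lemma}
\label{DJ}
We have $DJ=3\alpha J$.
\end{lemma}

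\proof
Let $\Theta$ be the vector field on $TM$ that rotates $v$, and put
$D'=\Theta D-D\Theta$. Then $D'$ is the covariant derivative in the direction of
$v$ rotated by a right angle, and $DD'-D'D$ is a multiple of $\Theta$. So
$|v|^4J=P\wedge\Theta P\wedge D'P$. Furthermore,
$D\Theta P\equiv\alpha\Theta P$ modulo $P,D'P$, and $DD'P\equiv\alpha D'P$ modulo
$P,\Theta P$. The claim follows. $\Box$

Call $P$ {\em regular} if, for every $p$, the linear map $P_p:S^2T_pM\to E$ is
injective and $J_p\not\equiv0$. Then $[P]$ embeds the complex projective line of
directions at $p$ as a smooth conic $R_p$. Let $\Sigma$ be the Zariski closure of
the union of these conics. Shrink $M$ so that further shrinking does not change
$\Sigma$. Then $\Sigma$ is irreducible, because each $R_p$ lies in one component.
Replace $E$ with the span of the values of $P$.

A form of degree $k$ on $\Sigma$ gives a relative integral of degree $2k$ with
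cofactor $k\alpha$. By Lemma \ref{dim}, the Hilbert function of $\Sigma$ is
$O(k^2)$. Since $J\not\equiv0$, the variety $\Sigma$ is a surface.

We will use the same construction for one more vector-valued integral. Let $F$
be either $P$ itself or, when $\alpha=0$ and $\dim E=3$, the pair $(P^3,J^2)$ with
values in $S^3E\oplus\R$. As above, the closure $\Sigma_F$ of the image of $[F]$ is
an irreducible surface. It has a dominant rational map to $\Sigma$. Choose a
resolution $\tilde\Sigma$ of $\Sigma_F$, defined over $\R$, on which this map is
regular. Let $H$ be the pullback of the hyperplane class of $\Sigma$. Then $H^2$
is the product of $\deg\Sigma$ and the degree of the map.

The next lemma is a form of the classical theorem of Darboux and Segre on
surfaces with many conics. Its proof uses the description of a surface by
rational curves in its space of geodesics, as in Hitchin \cite{Hit}.

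\begin{lemma}
\label{surf}
Suppose that $P$ is regular and that the curvature is not constant on any open
set. Then $H^2\le2$. If $H^2=2$, then on some open set there are four linearly
independent quadratic relative integrals with cofactor $\alpha$.
\end{lemma}

\proof
On an open set of directions with $J\ne0$, the map $[F]$ lifts to a smooth map
into $\tilde\Sigma(\R)$ of rank 2. It identifies an open subset of
$\tilde\Sigma(\R)$ with an open set of geodesics. The geodesics through $p$ give a
smooth rational curve $\tilde R_p\subset\tilde\Sigma$, which maps isomorphically
to $R_p$. These curves depend algebraically on the finitely many coefficients of
$F_p$. So, after shrinking, they belong to one irreducible algebraic family.
Denote their class by $R$. For distinct nearby points $p,q$ of one of our
geodesics, $\tilde R_p$ and $\tilde R_q$ cross transversally. Hence $R^2\ge1$.

A surface containing a smooth rational curve of positive self-intersection is
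rational \cite[V.4.3]{BHPV}. On it, numerical and linear equivalence agree and
$H^1(\Oc)=0$. Restriction to the curve gives $h^0(R)=R^2+2$.

Suppose that $R^2=1$. Then $p\mapsto\tilde R_p$ maps $M$ to the real plane $|R|$.
This map is smooth and locally injective, because $\tilde R_p$ is the member of
$|R|$ through two points, and two geodesics through $p$ determine $p$. After
shrinking, it is a diffeomorphism onto its image. The members of $|R|$ through one
point form a line, so an open set of geodesics is taken to lines. The cubic form
$W$ of this map vanishes on an open set of directions, hence identically over an
open subset of $M$. By Beltrami's theorem, the curvature is constant there,
contrary to our assumption.

Thus $R^2\ge2$. The Hodge index theorem gives $H^2R^2\le(HR)^2=4$, so $H^2\le2$.
If $H^2=2$, then equality holds, so $H=R$ and $h^0(H)=4$. Fix a nonzero
$\lambda\in E^*$. For a real section $\sigma$ of $H$, the ratio $\sigma/\lambda$ is
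a rational expression in $F$, and it is constant along geodesics. The product
$(\sigma/\lambda)\lambda(P)$ is a quadratic form on each tangent plane, namely the
restriction of $\sigma$ to $\tilde R_p$. These products are the required relative
integrals. $\Box$

Suppose now that $\Sigma$ is a quadric, so that $\dim E=4$. Let $\Pi_p\in E^*$ be
an equation of the plane of $R_p$, chosen smoothly in $p$. The map
$[\Pi]:M\to\P(E^*)$ takes each geodesic into a plane, because $\Pi(P)=0$ and $[P]$
is constant along the geodesic.

\begin{lemma}
\label{quad}
Suppose that $P$ is regular, that $\Sigma$ is a quadric, and that the curvature
is not constant on any open set. After shrinking, the following holds.
\begin{itemize}
\item[\rm(i)] There is a nowhere zero 1-form $\omega$ with
$D\omega=2\alpha\omega$.
\item[\rm(ii)] The map $[\Pi]$ is an immersion. Its tangent plane at $p$ is
$\Gamma(p)=[P_p(v_0)]\in\Sigma$, where $v_0$ spans the kernel of $\omega_p$.
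\item[\rm(iii)] The map $\Gamma$ has rank 1, and its image is tangent to $R_p$ at
$\Gamma(p)$.
\end{itemize}
\end{lemma}

\proof
Let $s$ be the symmetric bilinear form defining $\Sigma$. It is nondegenerate on
$\ker\Pi_p$, since $R_p$ is a smooth plane section. So $s(P(v),\cdot)\ne0$ for all
complex $v\ne0$. This functional kills $P$ and its derivatives. Identifying
$\Lambda^3E$ with $E^*$, we get $J=\omega\,s(P,\cdot)$. The function $\omega$ is
rational of degree 1 in $v$ and has no poles, so it is a linear form. Lemma
\ref{DJ} gives (i).

Take the exterior product of (\ref{J}) with $P(w')$. Up to nonzero factors
depending only on $p$, the trivector $P(v)\wedge\partial_{w'}P\wedge P(w')$ equals
$[v,w']^3\Pi_p$, and $s(P(v),P(w'))$ equals $[v,w']^2$. It follows that
$$(d_w\Pi)(P(v))=-\Pi(\nabla_wP)=\nu(p)\,[v,w]\,\omega(v),\qquad\nu(p)\ne0.$$
For $w\ne0$, the functional $d_w\Pi$ is therefore not a multiple of $\Pi$, and it
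kills $P(v_0)$. This proves (ii).

By (i), the curves $\omega=0$ are geodesics, so $\Gamma$ is constant along them.
If $\Gamma$ were constant on an open set, then $[\Pi]$ would immerse this set in a
plane and take geodesics to lines. Beltrami's theorem excludes this. So we may
assume that $\Gamma$ has rank 1. From $\Pi(\Gamma)=0$ and $d\Pi(\Gamma)=0$ we get
$\Pi(d\Gamma)=0$. Also $s(\Gamma,d\Gamma)=0$. These two equations define the tangent
line of $R_p$. $\Box$

\section{Dual forms and quadratic integrals}

Corollary \ref{rel} produces only relative integrals. To get integrals, we must
show that the cofactor is closed.

\begin{prop}
\label{closed}
In Corollary \ref{rel}, let $M$ be a Riemannian surface whose curvature is not
constant on any open set, and let $\dim V=3$. Then $\alpha$ is closed.
\end{prop}

\proof
By continuity, we are free to shrink $M$. Fix a volume form on $V$. By
(\ref{P}), $\det P=-W^2$. Hence $DW=\frac32\alpha W$.

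Denote by a bar the projections to $V/X_0$ and to its tensor powers, and write
$e_v=\overline{X_1(v)}$. Then $\bar P=e_v^2$, so $P_p$ is injective. Also
$\overline{\partial_wP}=2e_ve_w$, and $\overline{\nabla_wP}\equiv-2e_w\bar X_2$
modulo multiples of $e_v$. We have $X_0\wedge X_1(v)\wedge X_1(w)=\mu(p)[v,w]$ with
$\mu\ne0$, so $\bar X_2\equiv We_w/(\mu[v,w])$ modulo $e_v$. Finally,
$e_v^2\wedge e_ve_w\wedge e_w^2$ is $[v,w]^3$ times a nonzero factor depending only
on $p$. Substituting in (\ref{J}), we find that
\begin{equation}
\label{JW}
\bar J=W\cdot(\mbox{a nonzero factor depending only on }p).
\end{equation}
So $P$ is regular. By Lemma \ref{surf} with $F=P$, the surface $\Sigma$ is a plane
or a quadric.

If $\Sigma$ is a plane, then $J$ is scalar, and (\ref{JW}) reads $J=\nu(p)W$.
Comparing cofactors gives $3\alpha=\frac32\alpha+d\log|\nu|$. So $\alpha$ is closed.

Let $\Sigma$ be a quadric. It suffices to show that the curve $\Gamma$ of Lemma
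\ref{quad} lies in a plane $\Lambda=0$, where $0\ne\Lambda\in E^*$. Indeed,
$\Lambda(P_p)$ then has a double root at $v_0$, so $\Lambda(P)=\nu(p)\omega^2$. As
$\Sigma$ spans $\P(E)$, we may assume that $\nu\ne0$. Comparing cofactors gives
$\alpha=4\alpha+d\log|\nu|$.

Identify $M$ with an open subset of $\P(V)$. We claim that $[\Pi]$ takes lines to
conics. For $e\in E\subset S^2V$, put $\Phi(e,X)=(\adj e)(X,X)$, where $\adj$ is the
adjugate. Up to a factor, this is the determinant of the image of $e$ in
$S^2(V/X)$. So $\Phi(\cdot,X(p))$ vanishes on $R_p$. On the other hand,
$\Phi(e,\cdot)\ne0$ for generic $e\in\Sigma$, since $\det P=-W^2$. For generic $X$,
the zero set of $\Phi(\cdot,X)$ on $\Sigma$ is thus a curve, and it contains only
finitely many plane sections. Hence $[\Pi]$ is algebraic after shrinking.

Let $\ell\subset\P(V)$ be a generic line, and let $C_\ell$ and $d_1$ refer to the
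map $[\Pi]$. A point $c\in C_\ell$ gives a point $X_c\in\ell$ and a plane $\Pi_c$. The
divisor $\Pi_c(e)=0$ in $C_\ell\times\Sigma$ is reduced: its generic fiber over
$C_\ell$ is a smooth conic, and it contains no fiber $c\times\Sigma$. So for generic
$e\in\Sigma$, the equation $\Pi_c(e)=0$ has $d_1$ distinct solutions $c$. They have
distinct images $X_c$. Indeed, the different plane sections over one point of
$\ell$ meet in a finite set, and these finite sets sweep out at most a curve. All
these $X_c$ are roots of the nonzero quadratic form $\Phi(e,\cdot)|_\ell$. Thus
$d_1\le2$. This proves the claim for generic lines, and by continuity for all
lines.

Apply Theorem \ref{maps} to $[\Pi]$. Its Gauss map $\Gamma$ has rank 1, so its
image lies neither in a plane nor in a smooth quadric. This excludes Examples 3
and 4. In Example 2, the image must be a quadratic cone. The vertex $\Lambda$ lies
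in all tangent planes, which means that $\Lambda(\Gamma)=0$.

In Example 1, we may take $\Pi$ quadratic in $X$. Then $e\mapsto\Pi(e)$ is a linear
map $E\to S^2V^*$. It is injective, since the image of $[\Pi]$ is not planar. The
quadratic form corresponding to $\Gamma(p)$ is singular along the curve $\omega=0$
through $p$, so it is proportional to a square $\lambda^2$. The points $[\lambda]$
trace a curve in $\P(V^*)$, and their squares span a space of dimension at most 4.
So this curve lies on two different conics, and hence, after shrinking, in a line.
The squares then span a space of dimension 3, and $\Gamma$ lies in a plane. $\Box$

The next two propositions serve for the converse. A relation like the one in
the first is known for superintegrable systems with nondegenerate potentials
\cite{KKM}; here no potential is given.

\begin{prop}
\label{cubic}
Suppose that on every disk in $M$ the space of quadratic integrals has dimension
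exactly 3. Let $P$ be formed by a basis of this space, and suppose that $P$ is
regular. Then, after shrinking, $J^2$ is a cubic form in $P$ with constant
coefficients.
\end{prop}

\proof
The curvature is not constant on any open set. Apply Lemma \ref{surf} to
$F=(P^3,J^2)$. There is no fourth integral, so $H^2=1$. Hence $J^2=G_1(P)/G_0(P)$
with coprime real forms $G_0,G_1$, where $\deg G_1=\deg G_0+3$.

Suppose that $k=\deg G_0>0$. The identity $G_1(P)=J^2G_0(P)$ holds also for
complex $v$. So each $R_p$ meets the curve $G_0=0$ only inside the finite set
$G_0=G_1=0$. The total intersection number is $2k$. Either $R_p$ passes through two
points of this set, or it meets the curve at one point with multiplicity $2k>k$.
In the second case, it touches a line of the tangent cone at that point. There are
finitely many possibilities. After shrinking, all $R_p$ pass through two fixed
points, or touch a fixed line at a fixed point.

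Let $\lambda=0$ be the line through the two points, or the fixed tangent. Let
$\rho=0$ be the equation of one conic $R_{p_0}$. Then $\lambda(P_p)$ divides
$\rho(P_p)$ for all $p$. The quotient is a complex quadratic integral. It is not a
linear function of $P$, because $\lambda$ does not divide $\rho$ and $\Sigma$ is
the whole plane. Its real or imaginary part is a fourth integral, a
contradiction. So $G_0$ is constant. $\Box$

To construct coordinates, we use Dixon's method \cite{Dix} of writing a plane
curve as a symmetric determinant by means of a contact curve.

\begin{prop}
\label{dixon}
Let $P$ be a regular quadratic integral with $\dim E=3$. Suppose that
$J^2=-\Delta(P)$ for a cubic form $\Delta$ on $E$. Then locally there are
coordinates in which all geodesics are conics.
\end{prop}

\proof
Choose a frame of $TM$ in which $[v,w]=v_1w_2-v_2w_1$. Let $A_p$ be the linear
isomorphism from $E$ to symmetric $2\times2$ matrices with $A_p(P_p(v))=vv^T$.
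Choose linear maps $b_p:E\to\R^2$, smooth in $p$, with
$[v,b_p(P_p(v))]=J_p(v)$. This is possible because $b_p\circ P_p$ can be any pair
of quadratic forms. On the cone $\det A=0$, the cubic form
$\Delta+b^T(\adj A)b$ equals $-J^2+[v,b]^2=0$. So it is $c\det A$ for a linear
form $c=c_p$. We obtain symmetric matrices of linear forms on $E$,
$$\Mc_p=\begin{pmatrix}A&b\\ b^T&c\end{pmatrix},\qquad\det\Mc_p=\Delta.$$

We claim that there is a unique traceless matrix of 1-forms
$$\Omega=\begin{pmatrix}\Xi&\eta\\ \zeta^T&-{\rm tr}\,\Xi\end{pmatrix}
\quad\mbox{such that}\quad d\Mc=\Omega\Mc+\Mc\Omega^T.$$
Fix $w\in T_pM$, and denote by a dot the derivative along $w$. The upper left
block of the equation is
\begin{equation}
\label{block}
\dot A=\Xi A+A\Xi^T+\eta b^T+b\eta^T.
\end{equation}
For a symmetric $2\times2$ matrix $N$, put $N\{v\}=v^T(\adj N)v$. The functional
$N\mapsto N\{v\}$ defines the tangent plane to the cone of singular matrices at
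$vv^T$. Differentiating $A(P(v))=vv^T$ gives $\dot A(P)=-A(\dot P)$, and $\dot P$
differs from $\nabla_wP$ by a derivative of $P$ in $v$. So (\ref{J}) gives
$$\dot A(P(v))\{v\}=2\kappa(p)\,[v,w]\,J(v),\qquad\kappa(p)\ne0.$$
The same operation turns the right side of (\ref{block}) into $2[v,\eta]J(v)$.
Thus we must take $\eta=\kappa w$. With this choice,
$(\dot A-\eta b^T-b\eta^T)\circ A^{-1}$ is a linear vector field tangent to the
cone. Such fields form a space of dimension 4, and they are exactly the fields
$N\mapsto\Xi N+N\Xi^T$. This determines $\Xi$.

Take $\zeta=0$ for the moment. The difference $\dot\Mc-\Omega\Mc-\Mc\Omega^T$ has
blocks $0,b',c'$ in place of $A,b,c$. Since $\det\Mc$ is constant and $\Omega$ is
traceless,
$$c'\det A=2b'^T(\adj A)b.$$
On the cone, this says that $[v,b']J=0$. So $b'(P(v))$ is parallel to $v$, that
is, $b'=A\zeta$ for a unique $\zeta\in\R^2$. Then $c'=2\zeta^Tb$. These are exactly
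the terms that $\zeta$ contributes to $\Omega\Mc+\Mc\Omega^T$. The claim is proved,
and $\Omega$ is smooth as the unique solution of a linear system with smooth
coefficients.

Put $\Upsilon=d\Omega-\Omega\wedge\Omega$. From $d^2\Mc=0$ we get
$\Upsilon\Mc+\Mc\Upsilon^T=0$, so $\Upsilon=0$ by uniqueness. Hence locally
$\Omega=dG\,G^{-1}$ with $\det G=1$, and $\Mc_p=G_p\Mc_0G_p^T$ with constant $\Mc_0$.
Put $X=G^{-1}e_3$, where $e_3$ is the last basis vector. Then
$dX=-G^{-1}\Omega e_3$. Since $\eta=\kappa w$, the map $[X]:M\to\RP^2$ is a local
diffeomorphism. For $e\in E$ we have
$$X(p)^T\adj(\Mc_0(e))\,X(p)=e_3^T\adj(\Mc_p(e))\,e_3=\det A_p(e).$$
Along a geodesic, $e=P$ is constant and the right side vanishes. If $J\ne0$ on the
geodesic, then $\det\Mc_0(e)\ne0$, and we get the equation of a smooth conic. The
other geodesics are limits of these, so they also lie in conics. $\Box$

{\sc Proof of Theorem \ref{beltrami}.}
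It is enough to treat a disk in which the curvature is not constant on any open
subset.

Assume (a). By Beltrami's theorem, $W$ does not vanish identically over an open
set. After shrinking, Corollary \ref{rel} applies, and $\alpha=d\varphi$ by
Proposition \ref{closed}. Then $e^{-\varphi}P$ is a quadratic integral. Three of
its components are linearly independent, since $P_p$ is injective.

Assume (b). By Lemma \ref{dim}, we may shrink $M$ so that the dimension of the
space of quadratic integrals is the same on all smaller disks. Let $P$ be formed
by a basis of this space. Take three independent integrals $g,K_1,K_2$, where $g$
is the metric. If $K_1=ag$ over an open set for a function $a$, then $Da=0$, which
contradicts independence. So we may assume that $g$ and $K_1$ are nowhere
proportional. They are then coprime at each point, since $g$ is irreducible over
$\R$. If $K_2=ag+bK_1$ over an open set, then $(Da)g+(Db)K_1=0$. As $Da$ and $Db$ are
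linear in $v$, they vanish, and again we have a contradiction. Thus $P_p$ is
injective after shrinking.

Suppose that $J=0$ over an open set. Then $[P]$ has rank 1, and $R_p$ is locally
independent of $p$. Near a point $p_0$, we can write $P_p(v)=P_{p_0}(L_pv)$ with
linear isomorphisms $L_p$ smooth in $p$. The two components of $L$ are linear
integrals. They give two pointwise independent Killing fields, so the curvature is
locally constant. This was excluded. Hence we may assume that $P$ is regular.

By Lemma \ref{surf}, $\Sigma$ is a plane or a quadric. In the first case, apply
Propositions \ref{cubic} and \ref{dixon}. In the second, use Lemma \ref{quad} with
$\alpha=0$. The square $\omega^2$ is a quadratic integral, so
$\omega^2=\Lambda(P)$ for some $\Lambda\in E^*$. Thus the curve $\Gamma$ lies in a
plane section of $\Sigma$. Each plane $\Pi_p$ contains a tangent line of $\Gamma$.
These planes do not form a pencil, since $[\Pi]$ is an immersion, so $\Gamma$ is an
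arc of a smooth conic. The planes containing a tangent line of a smooth conic form
a quadratic cone in $\P(E^*)$. So $[\Pi]$ immerses $M$ in this cone and takes
geodesics to its plane sections. A generic linear projection to a plane gives the
required coordinates. $\Box$

Keywords: line, conic, geodesic, Beltrami's theorem, quadratic integral,
superintegrable metric.

\end{document}
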